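\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\T{\mathbb T}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cU{\mathcal U}
\def\cD{\mathcal D}
\def\sE{\mathsf E}
\def\sB{\mathsf B}
\def\eps{\varepsilon}
\def\op{\mathop{\rm op}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Rem}[Th]{Remark}

\title[Nonlinear $p$-evolution equations]{A Cauchy--Kovalevskaya theorem for nonlinear $p$-evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider fully nonlinear $p$-evolution systems with elliptic, symmetrizable principal part, in any space dimension. No decay or non-trapping condition is imposed, and the lower order terms are arbitrary. We prove local well-posedness for the data whose formal power series solution in $t$ has Gevrey order $p/(p-1)$. The index is optimal, and for analytic equations these data are dense. For $p=2$ they are exactly the analytic functions, which gives a Cauchy--Kovalevskaya theorem for general nonlinear Schr\"odinger equations. For KdV-type equations with backward diffusion they are exactly the data for which a smooth solution exists.
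\end{abstract}

\maketitle

\section{Introduction and main results}

Among the standard models for dispersive waves are the KdV--Burgers equation
\begin{equation}\label{kdvb}
\partial_tu+u\partial_xu+b\,\partial_x^2u+\partial_x^3u=0,\qquad x\in\R,
\end{equation}
which is the Korteweg--de Vries equation when $b=0$, and the nonlinear Schr\"odinger equation, whose general form is
\begin{equation}\label{nls}
i\partial_tu=\Phi(t,x,u,\nabla u,\nabla^2u),\qquad x\in\R^d.
\end{equation}
In the dispersive case their linearizations are $p$-evolution operators with real characteristics in the sense of Mizohata \cite{Mi}, with $p=3$ and $p=2$. For such operators the terms of order $p-1$ can amplify a wave of frequency $\xi$ at the rate $|\xi|^{p-1}$. Existence theorems therefore usually either exclude this amplification by a structure condition, or make sure that the wave soon leaves the region where it takes place.

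We first recall what the second approach gives for the linear operator
\begin{equation}\label{linop}
D_t+a_p(t)D_x^p+\sum_{j<p}a_j(t,x)D_x^j,\qquad x\in\R,\quad D=-i\partial .
\end{equation}
Suppose that the $a_j$ are Gevrey regular and decay like $\langle x\rangle^{-j\sigma/(p-1)}$, $\sigma\in(0,1)$, with suitable conditions on their derivatives. Then the Cauchy problem is well-posed in the Gevrey--Sobolev class of order $\theta>1$ when $(p-1)(1-\sigma)<1/\theta$, see \cite{KB, AAC3, AACM}, and \cite{AA} for a degenerate case. Arias Junior, Ascanelli and Cappiello \cite{AAC} obtained the nonlinear version for $p=3$, with $a_j=a_j(t,x,u)$, in projective Gevrey classes. They left open the case of several space variables. They also pointed out that their conjugation by $e^{\rho\langle D\rangle^{1/\theta}}$ breaks down if $a_3$ depends on $x$, since it creates a term of order $2+1/\theta$. In \cite{AACnec} they showed that the restriction $(p-1)(1-\sigma)\le1/\theta$ is necessary for model operators. So no Gevrey class of order $\theta>1$ works when the decay is slow, and they asked which functional setting is suitable in that case.

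For quasilinear equations of the form \eqref{nls}, Kenig, Ponce and Vega \cite{KPV} and Marzuola, Metcalfe and Tataru \cite{MMT} proved local well-posedness for decaying data which generate a non-trapping metric. On the torus every ray is trapped. There, well-posedness is known for Hamiltonian equations \cite{FI}, but in general it fails already in the linear case \cite{Chi}. If the principal part has constant coefficients, the loss of one derivative can be overcome by taking analytic data, cf.\ \cite{Ha}. If it is variable, the conjugation by $e^{\rho\langle D\rangle}$ creates a non-symmetric term of order $2$. To our knowledge, no general existence theorem is then available in the presence of trapping, even for analytic data.

In this paper we show that these difficulties disappear if Gevrey regularity is measured in $t$ instead of $x$. We consider
\begin{equation}\label{CP}
\partial_tu=F(t,x,Ju),\qquad u(0,x)=g(x),\qquad Ju=(\partial_x^\alpha u)_{|\alpha|\le p},
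\end{equation}
where $p\ge2$, $x\in\R^d$ and $u$ takes values in $\R^N$. Complex equations are regarded as real systems. The function $F(t,x,z)$ is smooth on $I_0\times\R^d\times\Omega$, where $I_0\ni0$ is an open interval and $\Omega$ is an open set of jets $z=(z_\alpha)$. The principal symbol is
$$A(t,x,z,\xi)=\sum_{|\alpha|=p}\partial_{z_\alpha}F(t,x,z)\,(i\xi)^\alpha .$$
Throughout the paper we make the following assumption.
\begin{itemize}
\item[(H)] On $I_0\times\R^d\times\Omega\times\{|\xi|=1\}$ the matrix $A$ has a bounded inverse, and $SA+A^*S=0$ for some Hermitian matrix $S(t,x,z,\xi)\ge cI$, $c>0$, which is bounded with all its derivatives.
\end{itemize}
Thus the characteristic roots are real and different from zero. For $\kappa,\theta\ge1$ we shall use the regularity conditions
\begin{align}
|\partial_x^\alpha\partial_{t,z}^\nu F|&\le C_\alpha^{|\nu|+1}|\nu|!^\kappa&&\text{for all }\alpha,\nu,\label{Fk}\\
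|\partial_{t,x,z}^\nu F|&\le C^{|\nu|+1}|\nu|!^\theta&&\text{for all }\nu.\label{Ft}
\end{align}

We denote by $E^s$, with norm $\|\cdot\|_s$, any one of the scales $H^s_{\rm ul}(\R^d)$ (uniformly local Sobolev spaces), $H^s(\T^d)$ and $H^s(\R^d)$, and we set $E^\infty=\bigcap_sE^s$. In the first case $E^\infty$ is the space $\mathcal B^\infty$ of the functions which are bounded with all their derivatives. In the second case $F$ is assumed periodic in $x$. In the third case it is understood that $0\in\Omega$, and that the bounds on the $(t,x)$-derivatives of $F(t,x,0)$ in \eqref{Fk} or \eqref{Ft} also hold in the norm of $L^2(\R^d_x)$.

We write $E^\infty_\theta$ for the Gevrey class in $x$ defined by $\|\partial^\alpha g\|_0\le C^{|\alpha|+1}|\alpha|!^\theta$. We write $G^\kappa(I;E^\infty)$ for the Gevrey class in $t\in I$ defined by $\|\partial_t^nu(t)\|_s\le C_s^{n+1}n!^\kappa$ for all $n$ and $s$.

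\begin{Def}
A function $g\in E^\infty$ is \emph{admissible} if the closure of the range of $Jg$ lies in $\Omega$. Solutions are always required to take admissible values. Let $\sum_n g^{(n)}t^n/n!$ be the formal solution of \eqref{CP}. That is, $g^{(0)}=g$, and $g^{(n+1)}$ is obtained by expanding $\partial_t^n[F(t,x,Ju)]$ at $t=0$ and replacing each $\partial_t^ju$ by $g^{(j)}$. We denote by $\cD_\kappa$ the set of admissible $g$ such that
\begin{equation}\label{Dk}
\|g^{(n)}\|_s\le C_s^{n+1}n!^\kappa\qquad\text{for all }n,s\in\N_0 .
\end{equation}
\end{Def}

This is a condition on the datum alone, and it is clearly necessary for the existence of a solution of class $G^\kappa$. Our main result is that it is sufficient when $\kappa\le p/(p-1)$, whatever the lower order terms are.

\begin{Th}\label{main}
Let $1<\kappa\le p/(p-1)$ and assume {\rm(H)} and \eqref{Fk}. For every $g\in\cD_\kappa$ there exist $T>0$ and a unique solution $u\in G^\kappa([-T,T];E^\infty)$ of \eqref{CP}.

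Moreover, suppose that $g_k\to g$ in $E^\infty$ and that the $g_k$ satisfy \eqref{Dk} with constants independent of $k$. Then for $k$ large the corresponding solutions exist on a common interval $[-T',T']$, and they converge to $u$ in $C^\infty([-T',T'];E^\infty)$.
\end{Th}

For a linear equation with constant coefficients in $H^s(\R^d)$, \eqref{Dk} means that $e^{\rho|\xi|^{p/\kappa}}\hat g\in L^2$ for some $\rho>0$. In general $\cD_\kappa$ is not a vector space. It is described by the next result.

\begin{Th}\label{data}
Assume {\rm(H)}.
\begin{itemize}
\item[(i)] If \eqref{Fk} holds with $\kappa=1$, then $\cD_1$, and hence every $\cD_\kappa$, is dense in the set of admissible data for the topology of $E^\infty$.
\item[(ii)] If \eqref{Ft} holds for some $\theta\ge1$, then $\cD_{p\theta}$ is the set of all admissible elements of $E^\infty_\theta$.
\end{itemize}
\end{Th}

For $p=2$ the two indices $p/(p-1)$ and $p$ coincide, and we obtain the following theorem.

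\begin{Th}\label{CK}
Let $p=2$ and assume {\rm(H)} and \eqref{Ft} with $\theta=1$. For every admissible $g\in E^\infty_1$ there exist $T,C>0$ and a solution of \eqref{CP} such that
$$\|\partial_t^n\partial_x^\alpha u(t)\|_0\le C^{n+|\alpha|+1}(2n+|\alpha|)!\,,\qquad |t|\le T,\quad n\in\N_0,\ \alpha\in\N_0^d.$$
It is the only solution in $C^1([-T,T];E^\infty)$ which belongs to $E^\infty_1$ uniformly in $t$.
\end{Th}

\begin{Ex}
Write the second order part of the linearization of $\Phi$ in \eqref{nls} as $\sum a_{jk}\partial_j\partial_kv+\sum b_{jk}\partial_j\partial_k\bar v$. Put $a(\xi)=\sum a_{jk}\xi_j\xi_k$ and $b(\xi)=\sum b_{jk}\xi_j\xi_k$, and assume that $a$ is real and $a(\xi)\ge|b(\xi)|+c|\xi|^2$. The map $S:v\mapsto a(\xi)v+b(\xi)\bar v$ is symmetric and positive on $\C=\R^2$, and $A$ is $S$ followed by a rotation through a right angle. So (H) holds. Hence, if $\Phi$ is real analytic uniformly in $x$, then \eqref{nls} can be solved for every admissible datum with a bounded holomorphic extension to a strip around $\R^d$. The datum may be large, periodic or almost periodic, and its metric may be trapping.
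\end{Ex}

For $p\ge3$ and analytic $F$, the set $\cD_{p/(p-1)}$ is in general smaller than the analytic class. Our last theorem shows that this cannot be avoided, and that the range of $\kappa$ widens when the equation has more structure. Let
$$L(t,u)=\sum_{|\alpha|\le p}\partial_{z_\alpha}F(t,x,Ju)\,\partial_x^\alpha$$
be the linearized operator. By an \emph{energy near} $(t_0,g)$ we mean a family of inner products $\langle\cdot,\cdot\rangle_{t,u}$ on some $E^{s_1}$, $s_1\in\N_0$, which are uniformly equivalent to the standard one and depend in a Lipschitz way on $(t,u)$ in a neighborhood of $(t_0,g)$ in some $\R\times E^{s_0}$. We consider the conditions
\begin{align}
\langle L(t,u)v,v\rangle_{t,u}&\le C\|v\|_{s_1+q/2}^2,\label{Sq}\\
\langle L(t,u)v,v\rangle_{t,u}&\ge c\|v\|^2_{s_1+(p-1)/2}-C\|v\|_{s_1}^2,\qquad c>0,\label{AD}
\end{align}
for all $v\in E^{s_1+p}$. The second one expresses backward diffusion.

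\begin{Th}\label{energy}
Let $E^s$ be $H^s(\R^d)$ or $H^s(\T^d)$. Assume {\rm(H)} and \eqref{Fk} with $\kappa>1$, and let $g$ be admissible.
\begin{itemize}
\item[(i)] If an energy near $(0,g)$ satisfies \eqref{Sq} with $0\le q\le p/\kappa$, then the conclusions of Theorem \ref{main} hold for $t\ge0$.
\item[(ii)] Let $u\in C^1([0,T];E^\infty)$ solve \eqref{CP}, and suppose that near each $(t,u(t))$ an energy satisfies \eqref{Sq} with $q=0$. If $g\in\cD_\kappa$, then $u\in G^\kappa([0,T];E^\infty)$.
\item[(iii)] Let $\kappa=p/(p-1)$, and suppose that an energy near $(0,g)$ satisfies \eqref{AD}. Then \eqref{CP} has a solution in $C^1([0,T];E^\infty)$ for some $T>0$ if and only if $g\in\cD_\kappa$.
\end{itemize}
\end{Th}

Under \eqref{Ft}, Theorem \ref{data} turns (i) into local well-posedness in $E^\infty_\theta$ for $q\theta\le1$. It turns (ii) into the statement that analytic or Gevrey regularity in $x$ persists as long as the solution is smooth. This is a dispersive counterpart of the theorem of Alinhac and M\'etivier \cite{AM} on hyperbolic systems.

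\begin{Ex}
(a) Let $\partial_tu=i\mathcal H'(u)$, where $\mathcal H(u)=\int h(x,u,\nabla u)\,dx$ and $h$ is uniformly convex in $\nabla u$. For $C$ large, the real inner product $(\mathcal H''(u)v,w)+C(v,w)$ on $E^1$ satisfies \eqref{Sq} with $q=0$.

(b) Let $N=d=1$ and $p=3$, so that $L=\sum_{j\le3}a_j\partial_x^j$ and (H) means $|a_3|\ge c$. For a real function $\varphi$, integration by parts gives
$$\int\frac{e^\varphi}{|a_3|}\,vLv\,dx=\int e^\varphi\Big(\frac32\,{\rm sgn}(a_3)\,\partial_x\varphi-\frac{a_2}{|a_3|}\Big)(\partial_xv)^2dx+O(\|v\|_0^2).$$
Take $\varphi=0$. If $a_2\ge0$ we get $q=0$, with a leading coefficient which may depend on $x$ and $u$. If $a_2\le-c$ we get \eqref{AD}. In particular, for $b>0$ equation \eqref{kdvb} has a forward $H^\infty$ solution exactly when $g\in\cD_{3/2}$. On the circle $\varphi$ can be chosen so that the bracket is constant. The same criterion then holds for every third order equation as soon as $\int_\T a_2/|a_3|\,dx<0$ at $(0,g)$. For the role of this integral in the Sobolev theory see \cite{AW}.
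\end{Ex}

\begin{Rem}
Theorem \ref{main} is false for $\kappa>p/(p-1)$, and Theorem \ref{CK} is false for non-degenerate principal parts which are not elliptic, see Remarks \ref{sharp1} and \ref{sharp2}. We require Gevrey regularity in $t$, whereas \cite{AAC} only requires continuity, and we make no use of decay when it is present. So the theorem of \cite{AAC} is not a special case of ours.
\end{Rem}

Several ingredients of the proofs have a history. For linear autonomous equations $\cD_\kappa$ is a space of Gevrey vectors, and Gevrey classes were used to solve abstract linear Cauchy problems by Chazarain \cite{Ch} and Beals \cite{Be}. Differentiating a nonlinear equation in $t$ and recovering the $x$-derivatives by ellipticity is a classical device for mixed problems \cite{Ka}. The decreasing radius comes from the abstract Cauchy--Kovalevskaya theorem \cite{Ni}. Theorem \ref{data}(ii) is a nonlinear version of the theorem of Kotake and Narasimhan \cite{KN}; for semilinear equations in one dimension, related correspondences between regularity in $x$ and in $t$ appear in \cite{HHP, LR}. In the proof of Theorem \ref{data}(i) we use the parameter trick of \cite{An}.

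Section \ref{prel} collects the tools we need, and Section \ref{lin} deals with the linearized operator. In Section \ref{nonlin} we derive the basic a priori estimate and prove Theorem \ref{main}. Theorems \ref{data} and \ref{CK} are proved in Section \ref{classes}. Section \ref{smooth} contains the proof of Theorem \ref{energy} and the two counterexamples.

\section{Preliminaries}\label{prel}

\subsection{Function spaces}
Let $\chi_0\in C_0^\infty(\R^d)$ be equal to $1$ on the unit cube. We define $H^s_{\rm ul}$ as the completion of $\mathcal B^\infty$ for the norm $\sup_y\|\chi_0(\cdot-y)v\|_{H^s}$. With this definition translations act continuously on all three scales. The space $H^s(\T^d)$ is a closed subspace of $H^s_{\rm ul}$, with an equivalent norm. For $s>d/2$ and $0\le s'\le s$ we have
\begin{equation}\label{prod}
\|av\|_{s'}\le C\|a\|_{H^s_{\rm ul}}\|v\|_{s'},\qquad \|v\|_{s+p-1}\le C\|v\|_s^{1/p}\|v\|_{s+p}^{1-1/p}.
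\end{equation}

From now on we fix an admissible $g$ and an integer $s>d/2+p$, which may be taken as large as we like. We set
$$X=E^s,\qquad Y=E^{s+p},\qquad \cU=\{(t,u)\in\R\times Y:\ |t|<\delta_0,\ \|u-g\|_Y<\delta_0\},$$
where $\delta_0>0$ is small. The origin of time plays no special role: the same constructions can be made around any $(t_0,g)$.

\subsection{Gevrey maps}
A smooth map between open subsets of Banach spaces is of class $G^\kappa$ if its $k$-th differential is bounded by $C^{k+1}k!^\kappa$ for all $k$. Products and compositions of such maps are again of class $G^\kappa$. So is the inverse of an operator-valued map of class $G^\kappa$, if it is uniformly bounded. In each case the new constant depends only on the given ones.

Put $\cF(t,u)=F(t,\cdot,Ju)$. Under \eqref{Fk}, the map $\cF:\cU\to X$ is of class $G^\kappa$ and $D_u\cF=L$. Indeed, the chain rule bounds the $H^s_{\rm ul}$ norm of $(\partial^\nu_{t,z}F)(t,\cdot,Ju)$ by $C^{|\nu|+1}(|\nu|+s)!^\kappa$, and \eqref{prod} applies. In the scale $H^s(\R^d)$ the pure $t$-derivatives are estimated after subtracting their values at $z=0$.

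We shall use Borel's theorem in Gevrey classes, see \cite{Pe}. It states that for $\kappa>1$ and $h>0$ there is $\Lambda>0$ with the following property: every sequence with $|c_n|\le h^{n+1}n!^\kappa$ is the sequence of derivatives at $0$ of a function with $|\phi^{(n)}|\le\Lambda^{n+1}n!^\kappa$ on $[-1,1]$. The same holds for sequences in a Banach space. Indeed, let $\phi_n$ correspond to the scalar sequence whose only non-zero term is the $n$-th one, equal to $(2h)^{n+1}n!^\kappa$. Then take $\sum_n(2h)^{-n-1}n!^{-\kappa}\phi_nc_n$.

For a smooth function $w$ of $t$ we write $w_n=\partial_t^nw/n!$. Given a radius $\varrho\in(0,1]$ we introduce the weights
$$\beta_n=\varrho^nn!^{1-\kappa},\qquad\omega_0=1,\qquad\omega_n=n\beta_{n-1}=\varrho^{-1}n^\kappa\beta_n\quad(n\ge1).$$
Note that $\beta_n\le\omega_n$ and $\beta_n\le\varrho\beta_{n-1}$. The point of the next lemma is the weight $\beta_{n-1}$, instead of $\beta_n$, on the left-hand side.

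\begin{Lemma}\label{faa}
Let $w(t)$ be a smooth curve in a Banach space. Let $\cG(t,w)$ be a smooth map into another Banach space, with $\|\partial_t^jD_w^k\cG\|\le\Lambda^{j+k+1}(j!k!)^\kappa$ along the curve. For $n\ge1$ define $R'_n$ by
$$\frac1{n!}\frac{d^n}{dt^n}\cG(t,w(t))=(D_w\cG)w_n+\frac1{n!}\partial_t^n\cG+R_n'.$$
Let $M\ge1$ and $\ell\ge0$. Suppose that $2\Lambda M\varrho\le1$ and $\sum_{1\le n<m}\beta_n\|w_n\|\le M\varrho$. Then
$$\sum_{n=1}^mn^\ell\beta_{n-1}\|R_n'\|\le C\sum_{1\le n<m}n^\ell\beta_n\|w_n\|,$$
where $C$ depends only on $\Lambda,M,\kappa,\ell$.
\end{Lemma}

\begin{proof}
By the Fa\`a di Bruno formula, $R'_n$ is the sum of the terms
$$\frac1{j!k!}(\partial_t^jD_w^k\cG)(w_{n_1},\dots,w_{n_k}),\qquad j+n_1+\dots+n_k=n,$$
with $k\ge1$, $n_l\ge1$ and $i:=j+k\ge2$. In particular $n_l<n$. Since $a!\,b!\le(a+b-1)!$ for $a,b\ge1$, we have
$$j!\,k!\,n_1!\cdots n_k!\le i\,(i-1)!\,(n-i+1)!\le i\,(n-1)!\,.$$
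So the norm of such a term, multiplied by $\beta_{n-1}$, is at most $\Lambda^{i+1}i^{\kappa-1}\varrho^{j-1}\prod_l\beta_{n_l}\|w_{n_l}\|$. Moreover $n^\ell\le i^\ell\sum_ln_l^\ell$. Summation gives the inequality with the constant $\sum_{i\ge2}\Lambda^{i+1}i^{\kappa+\ell+1}M^{i-1}\varrho^{i-2}$, which is bounded for $2\Lambda M\varrho\le1$.
\end{proof}

\subsection{Pseudodifferential operators}
We only need matrix symbols in the classes $S^m=S^m_{1,0}$, together with the theorems on boundedness, composition and adjoints and G\aa rding's inequality, see \cite{Ku}. In each of these results the constants depend on finitely many seminorms of the symbols. An operator with symbol in $S^m$ also maps $H^{s+m}_{\rm ul}$ into $H^s_{\rm ul}$, because its kernel is smooth and rapidly decreasing away from the diagonal. It preserves periodicity if its symbol is periodic in $x$.

\section{The linearized problem}\label{lin}

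The linearized Cauchy problem is in general ill-posed in Sobolev spaces. We shall use two weaker properties of $L$: a resolvent estimate on the real axis, and an energy inequality which loses less than one power of $L$.

\subsection{The resolvent}

\begin{Prop}\label{resolvent}
If $\delta_0$ is small, there is $\lambda_0\ge1$ with the following property. For $(t,u)\in\cU$, real $\lambda$ with $|\lambda|\ge\lambda_0$ and integers $0\le s'\le s$, the operator $\lambda-L(t,u):E^{s'+p}\to E^{s'}$ is invertible, with uniformly bounded inverse. In particular
\begin{equation}\label{res}
\|(\lambda-L(t,u))^{-1}\|_{X\to Y}\le C .
\end{equation}
\end{Prop}

\begin{proof}
In the norm defined by $S$ we have $|(\lambda-A)v|^2=\lambda^2|v|^2+|Av|^2$. Hence for $|\lambda|\ge1$ the symbol $k_\lambda=(\lambda-A(0,x,Jg(x),\xi))^{-1}$ satisfies
$$|\partial_x^\beta\partial_\xi^\alpha k_\lambda|\le C_{\alpha\beta}(|\lambda|^{1/p}+|\xi|)^{-p-|\alpha|}.$$
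In particular it is bounded in $S^{-p}$. Let $L_0=L(0,g)$. By the composition theorem, $(\lambda-L_0)\op(k_\lambda)-I$ and $\op(k_\lambda)(\lambda-L_0)-I$ have symbols which are $O(|\lambda|^{-1/p})$ in $S^0$. A Neumann series gives the result for $L_0$. By \eqref{prod}, $L(t,u)-L_0$ has norm $O(\delta_0)$ from $E^{s'+p}$ to $E^{s'}$, and a second Neumann series completes the proof.
\end{proof}

As a first consequence, it is enough to work with one value of $s$.

\begin{Lemma}\label{xreg}
Assume \eqref{Fk} with $\kappa\ge1$. Let $u\in G^\kappa(I;Y)$ solve $\partial_tu=\cF(t,u)$, with graph in $\cU$. Then $u\in G^\kappa(I;E^\infty)$, and its constants are controlled by its constant in $G^\kappa(I;Y)$.
\end{Lemma}

\begin{proof}
Suppose that $u\in G^\kappa(I;E^{s+p+k})$ for some $k\ge0$. Then $h=(\lambda_0-\partial_t)u$ belongs to the same space. For fixed $t$, the function $U(y)=u(t,\cdot+y)$ is continuous with values in $Y$, and
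$$\lambda_0U-F(t,\cdot+y,JU)=h(t,\cdot+y).$$
The right-hand side is a $C^{k+1}$ function of $y$ with values in $X$. By \eqref{res} and the implicit function theorem, $U$ is $C^{k+1}$ near $y=0$ with values in $Y$. That is, $u(t)\in E^{s+p+k+1}$. For $|\alpha|=k+1$ we get
$$\partial_x^\alpha u=(\lambda_0-L(t,u))^{-1}(\partial_x^\alpha h+R_\alpha),$$
where $R_\alpha$ is a finite sum of terms $(\partial_x^\beta\partial_z^lF)(t,x,Ju)(J\partial_x^{\alpha_1}u,\dots,J\partial_x^{\alpha_l}u)$ with $|\alpha_j|\le k$. The right-hand side belongs to $G^\kappa(I;Y)$, and we conclude by induction on $k$.
\end{proof}

\subsection{The energy inequality}

\begin{Prop}\label{norms}
If $s$ is large, there are norms $|\cdot|_{t,u}$ on $X$, $(t,u)\in\cU$, uniformly equivalent to $\|\cdot\|_X$, such that
\begin{gather}
|v|_{t,u}\le\big(1+C|t-t'|+C\|u-u'\|_Y\big)|v|_{t',u'},\label{lip}\\
|v|_{t,u}\le|v-hL(t,u)v|_{t,u}+Ch\|v\|_X^{1-\gamma}\|v\|_Y^\gamma,\qquad v\in Y,\ h>0,\label{diss}
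\end{gather}
with $\gamma=1-1/p$.
\end{Prop}

\begin{proof}
Extend $S$ as a homogeneous function of degree $0$ in $\xi$. Let $0\le\psi(\xi)\le1$ be smooth, equal to $0$ near the origin and to $1$ for $|\xi|\ge1$. Put $\tilde S=\psi S(t,x,Ju(x),\xi)+(1-\psi)I$ and
$$\Sigma=\tfrac12\big(\op(\tilde S)+\op(\tilde S)^*\big)+C_0\langle D\rangle^{-1}.$$
For $s$ large, the finitely many seminorms needed below are controlled by $\|u\|_Y$. So we may argue for smooth $u$ and pass to the limit.

The operator $\Sigma$ is bounded on $L^2(\R^d)$ and Lipschitz in $(t,u)$. By G\aa rding's inequality it is uniformly positive if $C_0$ is large. Let $L_p$ be the part of order $p$ of $L$. Since $\tilde SA$ is skew-Hermitian for $|\xi|\ge1$, the operator $\Sigma L_p+L_p^*\Sigma$ has order $p-1$. Setting $[v]^2=(\Sigma v,v)$, we obtain
\begin{equation}\label{l2}
\begin{aligned}
[v]^2&=\Re(\Sigma(v-hL_pv),v)+h\Re(\Sigma L_pv,v)\\
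&\le\big([v-hL_pv]+Ch\|v\|_{H^{p-1}}\big)[v].
\end{aligned}
\end{equation}
Now define $|v|_{t,u}=\sup_\phi\max_{|\alpha|\le s}[\phi\,\partial^\alpha v]$. Here $\phi=1$ in the scale $H^s(\R^d)$, and $\phi$ runs over the translates of $\chi_0$ in the other two scales. The equivalence of the norms and \eqref{lip} are clear. By Leibniz's rule and \eqref{prod}, used with $s-1$ in place of $s$,
$$\|\phi\,\partial^\alpha Lv-L_p(\phi\,\partial^\alpha v)\|_{L^2}\le C\|v\|_{s+p-1}.$$
So \eqref{l2} gives $|v|_{t,u}\le|v-hLv|_{t,u}+Ch\|v\|_{s+p-1}$, and \eqref{diss} follows from \eqref{prod}.
\end{proof}

\begin{Lemma}\label{lift}
Let $E^s$ be $H^s(\R^d)$ or $H^s(\T^d)$, and suppose that an energy near $(0,g)$ satisfies \eqref{Sq} with $0\le q<p$, or \eqref{AD}. If $s=s_1+pm$ with $m$ large, and $\delta_0$ is small, then there is an energy on $X$, defined on $\cU$, which satisfies the same inequality with $s$ in place of $s_1$. In the case of \eqref{Sq}, its norms satisfy \eqref{lip} and \eqref{diss} with $\gamma=q/p$.
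\end{Lemma}

\begin{proof}
Let $Q=(\lambda_0-L(t,u))^m$. By Proposition \ref{resolvent} and interpolation, $Q$ is an isomorphism from $E^{s+j}$ onto $E^{s_1+j}$ for $0\le j\le p$, with uniform bounds. It is Lipschitz in $(t,u)\in\cU$ and commutes with $L$. Hence $\langle Qv,Qw\rangle_{t,u}$ is the required energy. The last assertion follows as in \eqref{l2}, since $\|v\|^2_{s+q/2}\le C\|v\|_X^{2-q/p}\|v\|_Y^{q/p}$.
\end{proof}

\section{The nonlinear problem}\label{nonlin}

In this section $\kappa>1$ and $\kappa\gamma\le1$. The construction uses only the fact that $\cF:\cU\to X$ is of class $G^\kappa$, together with \eqref{res}, \eqref{lip} and \eqref{diss}. For $Z=X,Y$ we write
$$\|w(t)\|_{Z,\rho}=\sup_{n\ge0}\rho^nn!^{-\kappa}\|\partial_t^nw(t)\|_Z .$$
We call $u\in C^\infty([0,T];Y)$ a \emph{$\Lambda$-curve} if its graph lies in $\cU$ and $\|\partial_t^nu\|_Y\le\Lambda^{n+1}n!^\kappa$ for all $n$.

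\subsection{The a priori estimate}
Given a $\Lambda$-curve $u^0$, put
$$\cG(t,w)=\cF(t,u^0(t)+w)-\cF(t,u^0(t)).$$
This map is of class $G^\kappa$, with a constant depending only on $\Lambda$, and $\cG(t,0)=0$. For $0<\eps\le1/\lambda_0$ we consider the equation
\begin{equation}\label{reg}
\partial_t(w-\eps G)=G+f,\qquad G(t)=\cG(t,w(t)).
\end{equation}
It is a Yosida regularization of $\partial_tw=\cG(t,w)+f$.

\begin{Prop}\label{apriori}
For every $\Lambda$ there are $c,C>0$ with the following property. Let $0<\rho\le c$ and $0<T\le c\rho$. Let $w\in C^\infty([0,T];Y)$ solve \eqref{reg}, with the graph of $u=u^0+w$ contained in $\cU$. If
$$\eta:=\|w(0)\|_{Y,2\rho}+\sup_{0\le t\le T}\|f(t)\|_{X,2\rho}\le c\rho^2,$$
then $\|w(t)\|_{Y,\rho/2}\le C\eta/\rho$ on $[0,T]$. The constants do not depend on $\eps$.
\end{Prop}

\begin{proof}
Write $L=L(t,u(t))$, $|\cdot|=|\cdot|_{t,u(t)}$ and $\zeta=w-\eps G$. For $n\ge0$ put
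$$R_n=G_n-Lw_n,\qquad e_n=|\zeta_n|,\qquad b_n=\|w_n\|_Y .$$
The norms of $R_n$ and $f_n$ are taken in $X$. We have
\begin{equation}\label{hier}
\begin{gathered}
\partial_t\zeta_n=(n+1)\zeta_{n+1}=Lw_n+R_n+f_n,\\
\zeta_n=(1-\eps L)w_n-\eps R_n .
\end{gathered}
\end{equation}
We use the weights $\beta_n,\omega_n$ with the radius $\varrho(t)=\rho e^{-Kt}$. The number $K$ is chosen below, and $T$ will satisfy $KT\le\log2$, so that $\rho/2\le\varrho\le\rho$. Fix an integer $m\ge1/\eps$. For $\ell=0,1$ set
$$\sE_\ell=\sum_{n=0}^m(n+1)^\ell\omega_ne_n,\qquad\sB_\ell=\sum_{n=0}^m(n+1)^\ell\beta_nb_n .$$
We have $\sB_0(0)\le2\eta<\rho$. We argue on the largest interval starting at $0$ on which $\sB_0\le\varrho$. All constants are independent of $m,\eps,\rho$ and $K$.

\smallskip
\emph{Step 1: the remainders.} Since $\cG(t,0)=0$, we have $\|R_0\|\le Cb_0^2$ and $\|(\partial_t^n\cG)(t,w)\|_X\le C^{n+1}n!^\kappa b_0$. Together with Lemma \ref{faa}, this gives for $\rho$ small
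\begin{equation}\label{rem}
\sum_{n=0}^m\omega_n\|R_n\|\le C\sB_1,\qquad\sum_{n=0}^m(n+1)^\ell\beta_n\|R_n\|\le C\rho\,\sB_\ell .
\end{equation}
Moreover $\beta_n\|f_n\|\le2^{-n}\eta$.

\smallskip
\emph{Step 2: ellipticity.} We have $(\lambda_0-L)w_n=\lambda_0\zeta_n+(\lambda_0\eps-1)G_n+R_n$ and $G_n=(n+1)\zeta_{n+1}-f_n$. So by \eqref{res},
$$b_n\le C\big(e_n+(n+1)e_{n+1}+\|R_n\|+\|f_n\|\big).$$
We use this for $n<m$. For $n=m$ we use instead $(\eps^{-1}-L)w_m=\eps^{-1}\zeta_m+R_m$, which gives $b_m\le C(me_m+\|R_m\|)$. Recall that $(n+1)\beta_n=\omega_{n+1}$ and $m\beta_m\le\omega_m$. We sum over $n$ and absorb the remainders by \eqref{rem}. For $\rho$ small we obtain
\begin{equation}\label{ell}
\sB_\ell\le C(\sE_\ell+\eta),\qquad\ell=0,1 .
\end{equation}

\smallskip
\emph{Step 3: the energy inequality.} Let
$$v=(1-\eps L)^{-1}\zeta_n=w_n-(\eps^{-1}-L)^{-1}R_n .$$
By \eqref{res}, $\|v-w_n\|_Y\le C\|R_n\|$. Also $\|v\|_X\le Ce_n$, because $v=\zeta_n+L(\eps^{-1}-L)^{-1}\zeta_n$.

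The function $\tau\mapsto|v-\tau Lv|$ is convex. By \eqref{diss}, its right derivative is at least $-C\|v\|_X^{1-\gamma}\|v\|_Y^\gamma$ at $\tau=0$, and therefore at every $\tau\ge0$. Comparing its values at $\eps$ and $\eps+h$, we get
$$|\zeta_n|\le|\zeta_n-hLv|+Ch\,e_n^{1-\gamma}(b_n+\|R_n\|)^\gamma,\qquad h>0.$$
By \eqref{hier}, $\zeta_n(t-h)$ differs from $\zeta_n(t)-hLv$ by at most $Ch(\|R_n\|+\|f_n\|)+o(h)$ in $X$. Since $b_1\le\sB_0/\varrho\le1$, we have $\|\partial_tu\|_Y\le C$. So by \eqref{lip} the norms at the times $t$ and $t-h$ differ by a factor $1+O(h)$. The function $e_n$ is Lipschitz, and we conclude that almost everywhere
\begin{equation}\label{en}
e_n'\le C\big(e_n+e_n^{1-\gamma}b_n^\gamma+\|R_n\|+\|f_n\|\big).
\end{equation}

\smallskip
\emph{Step 4: summation.} The hypothesis $\kappa\gamma\le1$ gives
$$\omega_ne_n^{1-\gamma}b_n^\gamma=\Big(\frac{\omega_n}{\beta_n}\Big)^\gamma(\omega_ne_n)^{1-\gamma}(\beta_nb_n)^\gamma\le\frac{n+1}\varrho\,(\omega_ne_n+\beta_nb_n).$$
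Moreover $\omega_n'=-K(n-1)\omega_n$ for $n\ge1$. From \eqref{rem}, \eqref{ell} and \eqref{en} we deduce
$$\sE_0'\le-K\sum_{n=1}^m(n-1)\omega_ne_n+\frac{C_1}\rho(\sE_1+\eta).$$
Choose $K=C_1/\rho$ and $c\le(\log2)/C_1$. Then $\sE_0'\le K(2\sE_0+\eta)$, so $\sE_0\le4\sE_0(0)+2\eta$.

By \eqref{hier}, $e_n\le C(b_n+\|R_n\|)$, and hence $\sE_0(0)\le C\eta/\rho$. Now \eqref{ell} gives $\sB_0\le C\eta/\rho$, which is less than $\rho/2$ if $c$ is small. Hence this bound holds on the whole of $[0,T]$. Since $m$ is arbitrarily large, the proof is complete.
\end{proof}

\begin{Cor}\label{stab}
For every $\Lambda$ there are $c,C>0$ with the following property. Let $0<\rho\le c$ and $T\le c\rho$, and let $u^1,u^2$ be $\Lambda$-curves with $\partial_tu^j=\cF(t,u^j)+f^j$. If
$$\eta:=\|(u^2-u^1)(0)\|_{Y,2\rho}+\sup_{0\le t\le T}\|(f^2-f^1)(t)\|_{X,2\rho}\le c\rho^2,$$
then $\|(u^2-u^1)(t)\|_{Y,\rho/2}\le C\eta/\rho$ on $[0,T]$.
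\end{Cor}

\begin{proof}
Take $u^0=u^1$ and $w=u^2-u^1$. Then $w$ solves \eqref{reg} with $f=f^2-f^1-\eps\partial_tG$. If $c$ is small, $\|\partial_tG\|_{X,2\rho}$ is bounded on $[0,T]$. Apply Proposition \ref{apriori} and let $\eps\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We take $\gamma=1-1/p$, as in Proposition \ref{norms}. The hypotheses are invariant under time reversal, and the solutions for $t\ge0$ and for $t\le0$ will have the same Taylor series at $0$. So it is enough to consider $t\ge0$.

\smallskip
\emph{Existence.} By Borel's theorem there is $u^0\in G^\kappa([-1,1];Y)$ with $\partial_t^nu^0(0)=g^{(n)}$ for all $n$. On a short interval $\|u^0-g\|_Y\le\delta_0/4$. The function $f=\cF(t,u^0)-\partial_tu^0$ is of class $G^\kappa$ and vanishes to infinite order at $t=0$. Hence, for a fixed small $\rho$, we have $\|f(t)\|_{X,2\rho}\le Ct$.

With this $f$, equation \eqref{reg} reads
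$$\partial_tw=\big(1-\eps L(t,u^0+w)\big)^{-1}\big(\cG(t,w)+\eps(\partial_t\cG)(t,w)+f\big).$$
By \eqref{res} this is an ordinary differential equation in $Y$. For fixed $\eps$ its right-hand side is smooth, bounded and Lipschitz on $\|w\|_Y\le\delta_0/2$. Let $w^\eps$ be the solution with $w^\eps(0)=0$. At $w=0$ the right-hand side is $O(t^k)$ for every $k$. So $w^\eps$ vanishes to infinite order at $t=0$, by Gronwall's lemma.

Proposition \ref{apriori} now gives $T>0$, independent of $\eps$, such that $\|w^\eps(t)\|_{Y,\rho/2}\le\delta_0/4$ as long as $w^\eps$ exists and $t\le T$. Therefore $w^\eps$ exists on $[0,T]$. The functions $u^\eps=u^0+w^\eps$ are $\Lambda'$-curves, with $\Lambda'$ independent of $\eps$, and
$$\partial_tu^\eps=\cF(t,u^\eps)+\eps\frac d{dt}\cG(t,w^\eps).$$
They all have the same Taylor series at $0$. For $\rho'$ small, the last term is $O(\eps)$ in the norm $\|\cdot\|_{X,2\rho'}$. By Corollary \ref{stab}, after reducing $T$,
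$$\sup_{0\le t\le T}\|(u^\eps-u^{\eps'})(t)\|_{Y,\rho'/2}\le C(\eps+\eps')$$
for small $\eps,\eps'$. The limit $u\in G^\kappa([0,T];Y)$ solves \eqref{CP} and has its graph in $\cU$. By Lemma \ref{xreg} it belongs to $G^\kappa([0,T];E^\infty)$.

\smallskip
\emph{Uniqueness.} Let $\tilde u$ be another solution in this class, and suppose that $\tilde u=u$ on $[0,t_0]$, with $0\le t_0<T$. By the equation, the two solutions have the same Taylor series at $t_0$. Corollary \ref{stab}, with initial time $t_0$ and $\eta=0$, shows that they coincide on a larger interval. Hence they coincide on $[0,T]$.

\smallskip
\emph{Continuous dependence.} The construction works, with the same $\cU$, for all data close to $g$ in $Y$. The time $T$ and the constant $\Lambda'$ depend only on the constant $C_{s+p}$ in \eqref{Dk}. If $g_k\to g$ as in the statement, then $g_k^{(n)}\to g^{(n)}$ in $Y$ for each $n$. By the uniform bounds,
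$$\sup_n(2\rho)^nn!^{-\kappa}\|g_k^{(n)}-g^{(n)}\|_Y\to0$$
for $\rho$ small. Corollary \ref{stab} gives convergence of the solutions in $C^\infty([0,T'];Y)$. The higher norms are bounded by Lemma \ref{xreg}, and interpolation concludes the proof. \qed

\section{The classes of data}\label{classes}

\subsection{Gevrey regularity in space}
For $\nu=(n,\alpha)\in\N_0^{1+d}$ put $g^{(\nu)}=\partial_x^\alpha g^{(n)}$ and $[\nu]=pn+|\alpha|$.

\begin{Prop}\label{jets}
Assume \eqref{Ft}. The following are equivalent:
\begin{itemize}
\item[(a)] $\|\partial_x^\alpha g\|_Y\le C^{|\alpha|+1}|\alpha|!^\theta$ for some $C$ and all $\alpha$;
\item[(b)] $\|g^{(n)}\|_Y\le C^{n+1}n!^{p\theta}$ for some $C$ and all $n$;
\item[(c)] $\|g^{(\nu)}\|_Y\le C^{[\nu]+1}[\nu]!^\theta$ for some $C$ and all $\nu$.
\end{itemize}
Each constant controls the other two, uniformly when the initial time and the datum vary in $\cU$.
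\end{Prop}

\begin{proof}
Clearly (c) implies (a) and (b). For $\nu=(n,\alpha)\ne0$ the chain rule gives
\begin{equation}\label{chain}
g^{(n+1,\alpha)}=L(0,g)g^{(\nu)}+R_\nu ,
\end{equation}
where
$$R_\nu=\sum\frac{\nu!}{\mu!\,k!\,\nu_1!\cdots\nu_k!}\,(\partial_{t,x}^\mu\partial_z^kF)(0,x,Jg)\big(Jg^{(\nu_1)},\dots,Jg^{(\nu_k)}\big).$$
The sum is over $\mu+\nu_1+\dots+\nu_k=\nu$, with $k\ge0$, $\nu_l\ne0$ and $(\mu,k)\ne(0,1)$. In particular $[\nu_l]<[\nu]$. The multilinear map in this formula has norm at most $C^{[\mu]+k+1}([\mu]!\,k!)^\theta$ from $Y^k$ to $X$. We also have
$$\frac{\nu!}{\mu!\prod\nu_l!}\le\frac{[\nu]!}{[\mu]!\prod[\nu_l]!},\qquad[\mu]!\,k!\prod[\nu_l]!\le[\nu]!\,.$$
The first inequality follows from Vandermonde's identity and $\binom nj\le\binom{pn}{pj}$. The second follows from $a!\,b!\le(a+b-1)!$.

For small $\rho,r>0$ put
$$W_\nu=\rho^nr^{|\alpha|}[\nu]!^{-\theta},\qquad B_m=\sum_{0<[\nu]\le m}W_\nu\|g^{(\nu)}\|_Y .$$
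By the two inequalities, a term of $W_\nu R_\nu$ with $\mu=(j,\beta)$ has norm at most $C^{[\mu]+k+1}\rho^jr^{|\beta|}\prod_lW_{\nu_l}\|g^{(\nu_l)}\|_Y$. Hence, if $\rho$, $r$ and $B_{m-1}$ are smaller than a fixed constant,
\begin{equation}\label{Rnu}
\sum_{0<[\nu]\le m}W_\nu\|R_\nu\|_X\le C(\rho+r+B_{m-1}^2).
\end{equation}
We claim that under (a), with $\rho=r^{p+1}$, and under (b), with $\rho=r$, we then have
\begin{equation}\label{Bm}
B_m\le C(r+rB_m+B_{m-1}^2).
\end{equation}
Since $B_0=0$, induction gives $B_m\le4Cr$ for all $m$ if $r$ is small, and (c) follows.

Assume (a). The indices with $n=0$ contribute $O(r)$ to $B_m$. For $n\ge1$, \eqref{chain} gives
$$\|g^{(\nu)}\|_Y\le C\sum_{|\beta|\le p}\|g^{(n,\alpha+\beta)}\|_X\le C\sum_{|\beta|\le p}\big(\|g^{(\nu')}\|_Y+\|R_{\nu'}\|_X\big),$$
where $\nu'=(n-1,\alpha+\beta)$. When $\nu'=0$, the last bracket is replaced by a constant. Here $[\nu']\le[\nu]$ and $W_\nu\le\rho r^{-p}W_{\nu'}=rW_{\nu'}$. With \eqref{Rnu} this gives \eqref{Bm}.

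Assume (b). The indices with $\alpha=0$ contribute $O(r)$. For $\alpha\ne0$, \eqref{chain} and \eqref{res} give
$$\|g^{(\nu)}\|_Y\le C\big(\|g^{(n+1,\alpha)}\|_X+\|g^{(n,\alpha)}\|_X+\|R_\nu\|_X\big).$$
If $|\alpha|\le p$, the first two terms are at most $C(\|g^{(n+1)}\|_Y+\|g^{(n)}\|_Y)$. By (b) their total contribution is $O(r)$. If $|\alpha|>p$, choose $\beta\le\alpha$ with $|\beta|=p$. The two terms are then bounded by $C\|g^{(\nu')}\|_Y$, with $\nu'=(n+1,\alpha-\beta)$ and $\nu'=(n,\alpha-\beta)$ respectively. In both cases $0<[\nu']\le[\nu]$ and $W_\nu\le r^{p-1}W_{\nu'}\le rW_{\nu'}$. Again \eqref{Bm} follows from \eqref{Rnu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{data}(ii) and of Theorem \ref{CK}]
Condition (a) means that $g\in E^\infty_\theta$. Membership in $\cD_{p\theta}$ implies (b) and is implied by (c). This proves Theorem \ref{data}(ii).

Now let $p=2$ and $\theta=1$. Then $g\in\cD_2$, and Theorem \ref{main} gives a solution $u\in G^2([-T,T];E^\infty)$. The implication from (b) to (c), applied at every time, gives the stated estimate. Let $\tilde u\in C^1([-T,T];E^\infty)$ be another solution which is analytic in $x$ uniformly in $t$. By the equation it is smooth in $t$, and its graph is covered by finitely many neighborhoods like $\cU$. The implication from (a) to (b) shows that $\tilde u\in G^2([-T,T];E^\infty)$. Hence $\tilde u=u$.
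\end{proof}

\subsection{Density}
In imaginary time the equation becomes elliptic in $(t,x)$, in an anisotropic sense. We solve it on a short imaginary interval, and take as datum the value of the solution at the midpoint.

\begin{proof}[Proof of Theorem \ref{data}(i)]
Complexify $X$ and $Y$. The map $\cF$ extends holomorphically to a neighborhood of $(0,g)$, with $\overline{\cF(t,u)}=\cF(\bar t,\bar u)$. Let $L_0=L(0,g)$ and
$$\mathcal N(t,w)=\cF(t,g+w)-L_0w-g^{(1)} .$$
Both $\mathcal N$ and $D_w\mathcal N$ vanish at $(0,0)$.

For $Z=X,Y$ let $\mathcal C(Z)$ be the space of functions $W:\R\to Z$ which are H\"older continuous of exponent $1/2$ and satisfy $W(\tau+2\pi)=-W(\tau)$. We identify them with their restrictions to $[-\pi,\pi]$. Their frequencies lie in $\mathbb Z+\frac12$. For $\eps$ small and real $|k|\ge1/4$ put $m_\eps(k)=(k/\eps-L_0)^{-1}$. By \eqref{res} we have $\|m_\eps(k)\|_{X\to X}\le C\eps/|k|$, and hence
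$$\|\partial_k^jm_\eps(k)\|_{X\to Y}\le C_j|k|^{-j}.$$
So the smooth dyadic pieces of $m_\eps$ are Fourier transforms of uniformly integrable operator-valued kernels, that is, of kernels with uniformly bounded $L^1$ norms. By the Littlewood--Paley characterization of H\"older spaces, $K_\eps=m_\eps(D_\tau)$ is bounded from $\mathcal C(X)$ to $\mathcal C(Y)$, uniformly in $\eps$. It inverts $\eps^{-1}D_\tau-L_0$. On $Y$ we have $m_\eps(k)=\frac\eps k(1+m_\eps(k)L_0)$, so $K_\eps$ has norm $O(\eps)$ from $\mathcal C(Y)$ to itself.

Let $\chi\in C_0^\infty(-2,2)$ be real, even and equal to $1$ on $[-1,1]$. Let $\psi\in C_0^\infty(-1,1)$ be real, with $\psi(0)=1$. For $a\in\C$ consider the equation
\begin{equation}\label{fix}
W=K_\eps\Big[a\psi'L_0W+(1+a\psi')\,\chi\,\big(g^{(1)}+\mathcal N(i\eps(\tau+a\psi),W)\big)\Big].
\end{equation}
On the ball of radius $\delta$ in $\mathcal C(Y)$, the right-hand side has Lipschitz constant $O(|a|+\eps+\delta)$. Its value at $W=0$ is $O(\eps)$. Fix $\delta$ and $a_0$ small. For $|a|<a_0$ and $\eps$ small, \eqref{fix} has a unique solution $W^a$ in this ball. It has norm $O(\eps)$ and depends holomorphically on $a$.

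The function $W^0$ is $C^1$ with values in $X$ and satisfies
$$\eps^{-1}D_\tau W^0=L_0W^0+\chi\,\big(g^{(1)}+\mathcal N(i\eps\tau,W^0)\big).$$
The function $\overline{W^0(-\tau)}$ satisfies the same equation, so it equals $W^0(\tau)$. For real $a$, the map $\tau\mapsto\tau+a\psi(\tau)$ is a diffeomorphism of $[-\pi,\pi]$ which leaves $\chi$ unchanged and fixes the points outside $(-1,1)$. Hence $W^0(\tau+a\psi(\tau))$ solves \eqref{fix}. It has norm $O(\eps)$, so it equals $W^a$. In particular $W^0(a)=W^a(0)$ for real $a$.

Thus $W^0$ extends holomorphically to $|\tau|<a_0$, with values in $Y$. The function $u(t)=g+W^0(t/(i\eps))$ is holomorphic for $|t|<a_0\eps$, is real for real $t$, and solves $\partial_tu=\cF(t,u)$. By Lemma \ref{xreg}, $u(0)\in\cD_1$. Finally $\|u(0)-g\|_{s+p}=O(\eps)$, and $s$ is arbitrarily large.
\end{proof}

\section{Smooth solutions and optimality}\label{smooth}

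In this section $E^s$ is $H^s(\R^d)$ or $H^s(\T^d)$, with norms defined by the Fourier transform. Recall that a solution in $C^1([0,T];E^\infty)$ is automatically smooth in $t$.

\begin{Prop}\label{gevreg}
Assume \eqref{Fk}. Let $u\in C^\infty([0,T];E^\infty)$ be a solution with graph in $\cU$. Suppose that an energy on $X$, defined on $\cU$, satisfies
$$\langle Lv,v\rangle_{t,u}\le-c_*\|v\|^2_{s+(p-1)/2}+C\|v\|_s^2$$
with $c_*\ge0$.
\begin{itemize}
\item[(i)] If $u(0)\in\cD_\kappa$, then $u\in G^\kappa([0,T];E^\infty)$.
\item[(ii)] If $c_*>0$ and $\kappa=p/(p-1)$, then $u\in G^\kappa([t_1,T];E^\infty)$ for every $t_1\in(0,T)$.
\end{itemize}
\end{Prop}

\begin{proof}
For $n\ge1$ write $\partial_tu_n=(n+1)u_{n+1}=Lu_n+R_n$. Put $e_n=\langle u_n,u_n\rangle_{t,u}^{1/2}$ and $b_n=\|u_n\|_Y$. Let $\varrho(t)$ be a small radius, to be chosen. For $m\ge3$ and $\ell=0,1$ set
$$\sE_\ell=\varrho^{-1}\sum_{n=3}^mn^\ell\omega_ne_n,\qquad\sB_\ell=\varrho^{-1}\sum_{n=2}^{m-1}n^\ell\beta_nb_n .$$
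By Lemma \ref{xreg} it is enough to prove that $\sB_0\le1$ for all $m$. We argue as long as this inequality holds. Constants may depend on $\sup(b_1+b_2)$, but not on $m$ or $\varrho$.

Apply Lemma \ref{faa} to $\cF$, with $M=1+\sup b_1$. Together with $\|\partial_t^n\cF\|_X\le C^{n+1}n!^\kappa$, it gives
$$\varrho^{-1}\sum_{n=2}^mn^\ell\beta_{n-1}\|R_n\|_X\le C(\sB_\ell+1).$$
By \eqref{res}, $b_n\le C(e_n+(n+1)e_{n+1}+\|R_n\|_X)$. Hence $\sB_\ell\le C\sE_\ell+C\varrho(\sB_\ell+1)$. For $\varrho$ small this gives $\sB_\ell\le C_2(\sE_\ell+\varrho)$. Put $c_0=1/(4C_2)$ and require $\varrho\le c_0$. Then $\sE_0\le c_0$ implies $\sB_0\le1/2$.

So it suffices to choose $\varrho(t)$, independently of $m$, with two properties:
\begin{itemize}
\item[--] $\sE_0<c_0/2$ and $\sB_0<1$ for $t$ near $0$;
\item[--] $\sE_0'\le0$ almost everywhere on the set where $\sE_0\ge c_0/2$.
\end{itemize}
On that set we have $1\le C\sE_1$. The energy inequality for the $u_n$ then gives
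\begin{equation}\label{Eprime}
\sE_0'\le\frac{\varrho'}{\varrho}\cdot\frac1\varrho\sum_{n=3}^m(n-2)\omega_ne_n+C_3\sE_1-c\,c_*\mathsf D,
\end{equation}
where
$$\mathsf D=\frac1\varrho\sum_{n=3}^m\omega_n\frac{\|u_n\|^2_{s+(p-1)/2}}{\|u_n\|_s}$$
and the terms with $u_n=0$ are omitted.

(i) Take $\varrho=\rho e^{-3C_3t}$. Since $n-2\ge n/3$, \eqref{Eprime} gives $\sE_0'\le0$. Since $u(0)\in\cD_\kappa$, both $\sE_0(0)$ and $\sB_0(0)$ are $O(\rho)$ uniformly in $m$. It remains to take $\rho$ small.

(ii) Take $\varrho=(\delta t)^\kappa$ with $\delta$ small, and put $\gamma=1/\kappa=1-1/p$. For fixed $m$, $\sE_0$ and $\sB_0$ tend to $0$ as $t\to0$. For every $\mu>0$ and $v\ne0$ we have
$$\frac{\|v\|^2_{s+(p-1)/2}}{\|v\|_s}\ge\mu^\gamma\big(\|v\|_s-\mu\|v\|_{s-p}\big).$$
Indeed, if the right-hand side is positive, then the logarithmic convexity of the Sobolev norms gives $\|v\|_{s+(p-1)/2}\ge\mu^{\gamma/2}\|v\|_s$. We apply this to $u_n$ with $\mu=\eta n^\kappa/\varrho$, $\eta>0$, and obtain
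$$\mathsf D\ge\eta^\gamma\varrho^{-\gamma}\big(c\sE_1-\eta\mathsf Q\big),\qquad\mathsf Q=\varrho^{-2}\sum_{n=3}^mn^{\kappa+1}\omega_n\|u_n\|_{s-p}.$$
Since $\omega_nu_n=\beta_{n-1}(Lu_{n-1}+R_{n-1})$,
$$\mathsf Q\le C\varrho^{-2}\sum_{n=2}^{m-1}n^{\kappa+1}\beta_n\big(e_n+\|R_n\|_{s-p}\big).$$
As $n^\kappa\beta_n=\varrho\omega_n$, the terms with $e_n$ contribute at most $C(\sE_1+1)$. For the other terms we use $\beta_n\le\varrho\beta_{n-1}$ and Lemma \ref{faa} with $\ell=\kappa+1$, now regarding $\cF$ as a map from $E^s$ to $E^{s-p}$. They contribute at most
$$C+C\varrho^{-1}\sum_{n=1}^mn^{\kappa+1}\beta_ne_n\le C(\sE_1+1).$$
Thus $\mathsf Q\le C\sE_1$ where $\sE_0\ge c_0/2$. Fixing $\eta$ small, we get there $\mathsf D\ge c\,\varrho^{-\gamma}\sE_1=c\,\sE_1/(\delta t)$. Now \eqref{Eprime} gives
$$\sE_0'\le\Big(\frac\kappa t+C_3-\frac{c'}{\delta t}\Big)\sE_1,\qquad c'>0,$$
which is non-positive on $(0,T]$ if $\delta$ is small.
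\end{proof}

\begin{proof}[Proof of Theorem \ref{energy}]
(i) By Lemma \ref{lift}, \eqref{lip} and \eqref{diss} hold with $\gamma=q/p\le1/\kappa$. Section \ref{nonlin} then applies without change for $t\ge0$.

(ii) By compactness and Lemma \ref{lift}, we can divide $[0,T]$ into finitely many intervals, on each of which the hypotheses of Proposition \ref{gevreg} hold with $c_*=0$, after a translation of time. We apply part (i) of that proposition on these intervals one after the other.

(iii) If $g\in\cD_\kappa$, a solution exists by Theorem \ref{main}. Conversely, let $u$ be a solution, and reduce $T$ so that its graph lies in $\cU$. By \eqref{AD} and Lemma \ref{lift}, the equation satisfied by $u(T-t)$ fulfills the hypotheses of Proposition \ref{gevreg}(ii). Hence $u\in G^\kappa([0,T/2];E^\infty)$, and so $g\in\cD_\kappa$.
\end{proof}

\begin{Rem}\label{sharp1}
The index $p/(p-1)$ is optimal for every $p\ge2$. Consider the complex equation $\partial_tu=iD_x^pu+D_x^{p-1}u$ on $\T$, with the datum $g=\sum_{k\ge1}e^{-k^{p/\kappa}}e^{ikx}\in\cD_\kappa$. The Fourier coefficients of a solution have modulus $\exp(tk^{p-1}-k^{p/\kappa})$. If $\kappa>p/(p-1)$, they do not define a distribution for any $t>0$. In particular, Theorem \ref{CK} fails in every Gevrey class of order $\theta>1$.
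\end{Rem}

\begin{Rem}\label{sharp2}
Ellipticity cannot be replaced by non-degeneracy. The following example is modeled on the operators with incomplete Hamiltonian flow studied in \cite{CL}. On $\T^2$ consider
$$\partial_tu=i\big(\partial_1\partial_2u+2\partial_1(\sin x_1\,\partial_1u)\big),\qquad u(0,x)=e^{ix_1}.$$
The operator in brackets is symmetric, has analytic coefficients, and its quadratic form is non-degenerate at every point. We show that there is no solution in $C([0,T];H^3(\T^2))$, for any $T>0$.

Let $c_k(t)$ be the Fourier coefficient of index $(k,0)$ of a solution, and put $\alpha_k=k(k+1)$. Then $c_k'=\alpha_kc_{k+1}-\alpha_{k-1}c_{k-1}$. For $\lambda>0$ define $P_0=0$, $P_1=1$ and $\alpha_kP_{k+1}=\alpha_{k-1}P_{k-1}-\lambda P_k$ for $k\ge1$. By induction,
$$|P_k|\le\prod_{j\ge1}(1+\lambda/j^2)\le e^{\pi\sqrt\lambda}.$$
The series $\sum k^2|c_k|$ converges uniformly. So $\Psi=\sum_{k\ge1}P_kc_k$ satisfies $\Psi'=\lambda\Psi$ and $\Psi(0)=1$. Hence $e^{\lambda T}\le Ce^{\pi\sqrt\lambda}$ for all $\lambda>0$, which is impossible.
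\end{Rem}

\end{document}
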